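\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\nh}{\widehat{\mathfrak{n}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Representations with a crystal rule for fusion]
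{Classification of the irreducible representations\\ with a good basis for affine fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensor product multiplicities of a simple Lie algebra count the vectors of a good basis, or the elements of a crystal, that satisfy one inequality for each Dynkin node. Kirillov, Mathieu, S\'en\'echal and Walton asked whether one more inequality, for the affine node, gives the fusion coefficients. For every untwisted affine type we determine all irreducible representations that have a basis with this property. Most do not. However, in every exceptional type there are infinite families that do and that are not Kirillov--Reshetikhin modules. We also decide for which dominant weights $\mu$ the crystals $B(N\mu)$, $N\gg0$, carry any statistic $\ve_0$ that computes fusion.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple complex Lie algebra of rank $n$ with highest root $\theta$, and let $V(\mu)$ be its irreducible module of highest weight $\mu$. By a theorem of Parthasarathy, Ranga Rao and Varadarajan~\cite{PRV}, the multiplicity of $V(\nu)$ in $V(\la)\otimes V(\mu)$ is the dimension of the space of vectors of weight $\nu-\la$ in $V(\mu)$ killed by $e_i^{\la_i+1}$ for $1\le i\le n$. Gelfand and Zelevinsky~\cite{GZ} asked for \emph{good bases}, in which all these spaces are spanned by basis vectors. Such bases always exist~\cite{Lu,Ma}, and their combinatorial counterpart is the Littlewood--Richardson rule for the crystal $B(\mu)$~\cite{Ka}.

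The fusion coefficients $N_{\la\mu}^\nu(\ell)$ of level $\ell$ have the same description with one more operator. Put $e_0=f_\theta$ and $\la_0=\ell-(\la,\theta)$. Then
\begin{equation}\label{eq:FF}
N_{\la\mu}^\nu(\ell)=\dim\{v\in V(\mu)_{\nu-\la}\mid e_i^{\la_i+1}v=0\text{ for }0\le i\le n\}.
\end{equation}
This refines the depth rule of Gepner and Witten~\cite{GW}. It was conjectured in~\cite{KMSW2,W2} and proved by Feingold and Fredenhagen~\cite{FF}. One would like to turn~\eqref{eq:FF} into a counting rule
\begin{equation}\label{eq:rule}
N_{\la\mu}^\nu(\ell)=\#\{b\in B(\mu)\mid \wt(b)=\nu-\la,\ \ve_i(b)\le\la_i\text{ for }0\le i\le n\}.
\end{equation}
Kirillov, Mathieu, S\'en\'echal and Walton~\cite{KMSW1,KMSW2} took up this problem in 1992. They asked whether the Gelfand--Tsetlin basis stays good when the condition for $i=0$ is added, and they proposed a statistic $\ve_0$ defined by promotion. After symmetrizing in the three weights, their rule is exact for $\mathfrak{sl}_3$, and they found that it fails for $\mathfrak{sl}_4$.

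Kirillov--Reshetikhin (KR) crystals do give rules of this shape~\cite{KKMMNN,SS}. For types $D_n^{(1)}$, $B_n^{(1)}$ and $A_{2n-1}^{(2)}$, Schilling~\cite{S} constructed the $0$-arrows of $B^{r,s}$ from a diagram automorphism and proved perfectness. But $B^{r,s}$ is usually reducible as a classical crystal. Its restricted elements count fusion with the sum of all its components, and not with $V(s\om_r)$ alone. Whether the extra components are needed is again the question above.

Here we settle the question for bases, in all untwisted types. Call a basis of weight vectors of $V(\mu)$ an \emph{affine good basis} if every space in~\eqref{eq:FF} is spanned by a subset of it. Normalize the form by $(\theta,\theta)=2$. The \emph{drop} of a positive root $\alpha$ is the number $(\mu+\rho,\theta-\alpha)$. Define
\begin{align*}
D(\mu)&=\text{the least positive integer that is not a drop},\\
j(\mu)&=\text{the number of positive roots whose drop is less than }D(\mu).
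\end{align*}

\begin{theorem}\label{thm:main}
The module $V(\mu)$ has an affine good basis if and only if
\[
D(\mu)\ge(\mu,\theta)\qquad\text{or}\qquad j(\mu)\ge n.
\]
In that case there is a function $\ve_0$ on $B(\mu)$ for which~\eqref{eq:rule} holds at all levels $\ell\ge(\mu,\theta)$.
\end{theorem}

When there is no such basis, Theorem~\ref{thm:pd} measures the failure: the spaces~\eqref{eq:FF} form modules over a polynomial ring whose largest projective dimension is $n-j(\mu)$. The criterion is easy to evaluate. We use Bourbaki's labeling.

\begin{theorem}\label{thm:lists}
\leavevmode
\begin{enumerate}
\item For type $D_n$ with $2\le r\le n-2$, and type $B_n$ with $2\le r\le n-1$, the top component $V(s\om_r)$ of the KR module has an affine good basis if and only if $s\le r-2$ or $\binom r2\ge n$.
\item For the exceptional types, $V(\mu)$ has an affine good basis if and only if $\mu$ occurs in the following table, where $a,b\ge0$.
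\[
\begin{array}{c|l}
G_2& a\om_1\\
F_4& a\om_4,\quad a\om_4+\om_3\\
E_6& a\om_1+b\om_6+\{0,\om_3,\om_5\},\quad a\om_1+2\om_3,\quad a\om_6+2\om_5\\
E_7& a\om_6+b\om_7+\{0,\om_2,\om_5\},\quad a\om_2,\quad a\om_7+2\om_2\\
E_8& a\om_1+\{0,\om_2,\om_3\},\quad a\om_2
\end{array}
\]
\end{enumerate}
\end{theorem}

For example, the adjoint representation of $E_8$ has no affine good basis, while the representation of dimension $3875$ and all its Cartan powers have one. In type $D_n$ the lower components of $B^{r,s}$ can be dropped for every $s$ once $r$ exceeds roughly $\sqrt{2n}$.

A rule~\eqref{eq:rule} could conceivably exist without coming from a basis. Our last theorem excludes this for large weights on a ray. For $\mu\ne0$ let
\[
d(\mu)=\#\{\alpha>0\mid(\mu,\alpha)=(\mu,\theta)\}.
\]

\begin{theorem}\label{thm:ray}
For a dominant weight $\mu\ne0$ the following are equivalent:
\begin{enumerate}
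\item $d(\mu)\ge n$;
\item $V(N\mu)$ has an affine good basis for every $N\ge1$;
\item for infinitely many $N$, some function $\ve_0$ on $B(N\mu)$ satisfies~\eqref{eq:rule}, with $N\mu$ in place of $\mu$, at all levels $\ell\ge(N\mu,\theta)$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:regular} also excludes any such function when $n\ge2$ and $\mu-\theta$ is dominant.

These results do not give a uniform positive rule for all fusion coefficients. In the cases excluded by Theorem~\ref{thm:ray} and Proposition~\ref{prop:regular}, they show that no such rule can have the form~\eqref{eq:rule}. Where $\ve_0$ exists, we do not have a combinatorial formula for it. We do not know whether the existence of $\ve_0$ forces an affine good basis for every $\mu$, and we do not treat twisted types.

The proof of Theorem~\ref{thm:main} combines three known tools. Following Klyachko~\cite{Kl}, we encode the $n+1$ filtrations by kernels in a multigraded module, which is free exactly when a compatible basis exists. As in Horrocks' criterion~\cite{Ho}, freeness is detected by local cohomology. The main step, Proposition~\ref{prop:compare}, identifies this local cohomology with Lie algebra cohomology that Teleman~\cite{T1,T2} has computed.

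Section~\ref{sec:fusion} fixes notation and states Teleman's theorem. The multigraded module is studied in Section~\ref{sec:module}. Theorems~\ref{thm:main}, \ref{thm:lists} and~\ref{thm:ray} are proved in Sections~\ref{sec:proof}, \ref{sec:lists} and~\ref{sec:crystal}, respectively.

\section{Fusion coefficients and good bases}\label{sec:fusion}

\subsection{Notation}
Let $\gh$ be the untwisted affine algebra of $\g$, with nodes $I=\{0,1,\dots,n\}$, coroots $h_i$, comarks $a_i^\vee$, Weyl group $\widehat W$ and dual Coxeter number $h^\vee=\sum_ia_i^\vee\ge n+1$. Its positive part is $\nh=\n\oplus t\g[t]$, where $\n$ is the positive part of $\g$, and $e_0=f_\theta\otimes t$. We write $V_z$ for the $\g[t]$-module obtained from a $\g$-module $V$ by evaluation at $t=z$. We let $\gh$ act on $V(\mu)$ by evaluation at $1$.

Affine weights are taken modulo $\delta$ and identified with vectors $\La=(\la_i)_{i\in I}\in\Z^I$. Such a vector is determined by its finite part $\la=\sum_{i\ne0}\la_i\om_i$ and its level $\ell=\sum_ia_i^\vee\la_i$. A weight $\beta$ of $V(\mu)$ is regarded as a vector of level zero, so $\beta_0=-(\beta,\theta)$. Let $P_\ell$ be the set of dominant weights $\la$ of $\g$ with $(\la,\theta)\le\ell$. The fusion coefficients are defined for $\la,\mu,\nu\in P_\ell$.

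For $J\subsetneq I$ let $\g_J$ be the semisimple subalgebra of $\gh$ generated by the $e_i,f_i$ with $i\in J$. Its positive part is $\n_J$ and its Weyl group is $W_J$. The support of $w\in\widehat W$ is the set of letters in a reduced word for $w$. The dot action is $w\cdot\La=w(\La+\widehat\rho)-\widehat\rho$.

\subsection{Good bases}
Fix $\mu$, write $V=V(\mu)$, and fix a weight $\beta$. For $i\in I$ and $m\ge0$ put
\[
F_i(m)=\{v\in V(\mu)_\beta\mid e_i^{m+1}v=0\},
\]
and put $F_i(m)=0$ for $m<0$. By the representation theory of $\mathfrak{sl}_2$,
\begin{equation}\label{eq:sl2}
F_i(m)=0\quad\text{unless }m\ge0\text{ and }m+\beta_i\ge0.
\end{equation}
For $J\subseteq I$ and $\La\in\Z^I$ put $F_J(\La)=\bigcap_{i\in J}F_i(\la_i)$, with $F_\emptyset(\La)=V(\mu)_\beta$. The space in~\eqref{eq:FF} is $F_I(\La)$ for $\beta=\nu-\la$.

\begin{definition}
A basis of $V(\mu)_\beta$ is \emph{$J$-good} if $F_i(m)$ is spanned by a subset of it for all $i\in J$ and all $m$.
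\end{definition}

If all labels of $\La$ other than $\la_i$ are large, then $F_I(\La)=F_i(\la_i)$. So an affine good basis is the same as an $I$-good basis of every weight space. For $J\subsetneq I$, a $J$-good basis always exists. This is the theorem on good bases~\cite{Lu,Ma} applied to $\g_J$.

\subsection{Teleman's theorem}
Let $\ell\ge0$ and $k=\ell+h^\vee$. A dominant weight $\mu$, not necessarily in $P_\ell$, is \emph{regular at level $\ell$} if no $(\mu+\rho,\alpha)$ with $\alpha>0$ lies in $k\Z$. In that case there is a unique $w\in\widehat W$ whose dot action at level $\ell$ takes $\mu$ to a weight $\mu^{(\ell)}\in P_\ell$. The length of $w$ is
\[
\len_\ell(\mu)=\sum_{\alpha>0}\Big\lfloor\frac{(\mu+\rho,\alpha)}{k}\Big\rfloor .
\]
For dominant $\La$ let $L(\La)^\vee$ be the integrable $\gh$-module of lowest weight $-\La$. We use Teleman's Borel--Weil--Bott theorem for three points on the projective line, written in terms of homology.

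\begin{theorem}[{\cite[Theorem 0]{T1}, \cite{T2}}]\label{thm:teleman}
Let $\La$ be dominant of level $\ell$ with finite part $\la$, let $\nu\in P_\ell$, and let $\mu$ be any dominant weight of $\g$. The relative homology
\[
H_q\big(\g[t],\g;\ L(\La)^\vee\otimes V(\mu)^*_1\otimes V(\nu)_0\big)
\]
vanishes unless $\mu$ is regular at level $\ell$ and $q=\len_\ell(\mu)$. In that case its dimension is $N_{\la\,\mu^{(\ell)}}^{\nu}(\ell)$.
\end{theorem}

For $\ell=0$ this is a theorem of Garland and Lepowsky~\cite{GL}.

\section{The depth module}\label{sec:module}

\subsection{Definition}
Let $R=\C[x_0,\dots,x_n]$, graded by $\Z^I$, and let $\m=(x_0,\dots,x_n)$.

\begin{definition}
The \emph{depth module} of the weight space $V(\mu)_\beta$ is
\[
M_\beta=\bigoplus_{\La\in\Z^I}F_I(\La)\,x^\La\ \subseteq\ V(\mu)_\beta\otimes R .
\]
\end{definition}

It is a finitely generated graded $R$-module. If we invert the $x_i$ with $i\in S$, the component of degree $\La$ becomes $F_{I\setminus S}(\La)$.

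\begin{lemma}\label{lem:free}
The space $V(\mu)_\beta$ has an $I$-good basis if and only if $M_\beta$ is free.
\end{lemma}

\begin{proof}
Given an $I$-good basis, let $\ve_i(b)$ be the least $m$ with $b\in F_i(m)$. Then the elements $b\,x^{\ve(b)}$ form a basis of $M_\beta$.

Conversely, a free graded module has a homogeneous basis, say $\{b\,x^{\ve(b)}\}$. Inverting all the variables shows that the vectors $b$ form a basis of $V(\mu)_\beta$. Inverting all but $x_i$ shows that $F_i(m)$ is spanned by the $b$ with $\ve_i(b)\le m$.
\end{proof}

\begin{example}\label{ex:adjoint}
Let $\mu=\theta$ and $\beta=0$. The zero weight space is the Cartan subalgebra. Here $F_i(0)=\ker\alpha_i$, and $F_i(1)$ is the whole space. We get $n+1$ hyperplanes in $\C^n$, any $n$ of which are independent. So $M_0$ is isomorphic to the module of relations among $x_0,\dots,x_n$, which has projective dimension $n-1$. In this case $D(\mu)=j(\mu)=1$ for $n\ge2$.
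\end{example}

\subsection{Local cohomology}
The local cohomology $H^p_\m(M_\beta)$ is computed by the \v Cech complex~\cite[Section 3.5]{BH}. In degree $\La$ this complex is
\[
K^p(\La)=\bigoplus_{S\subseteq I,\ |S|=p}F_{I\setminus S}(\La),\qquad 0\le p\le n+1,
\]
and its differential is the alternating sum of the inclusions. Since $F_I(\La)$ is the intersection of the spaces $F_{I\setminus\{i\}}(\La)$, we have
\begin{equation}\label{eq:H01}
H^0_\m(M_\beta)=H^1_\m(M_\beta)=0 .
\end{equation}

\begin{lemma}\label{lem:nondom}
If $\La$ or $\La+\beta$ is not dominant, then $H^p_\m(M_\beta)_\La=0$ for all $p\le n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sl2} there is $i_0$ with $F_{i_0}(\la_{i_0})=0$. So only the terms $F_J(\La)$ with $i_0\notin J$ contribute to $K(\La)$. Choose an $(I\setminus\{i_0\})$-good basis. It splits $K(\La)$ into a direct sum of complexes, one for each basis vector $b$. Let $T_b$ be the set of $i\ne i_0$ with $b\in F_i(\la_i)$. The summand for $b$ has one copy of $\C$ for each $J\subseteq T_b$, in degree $n+1-|J|$. It is exact if $T_b\ne\emptyset$, and otherwise it is concentrated in degree $n+1$.
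\end{proof}

\subsection{Comparison with Lie algebra homology}

\begin{proposition}\label{prop:compare}
Suppose that $\La$ and $\La+\beta$ are dominant, and let $\nu$ be the finite part of $\La+\beta$. For $1\le q\le n-1$,
\[
H^{q+1}_\m(M_\beta)_\La\cong H_q\big(\g[t],\g;\ L(\La)^\vee\otimes V(\mu)^*_1\otimes V(\nu)_0\big)^* .
\]
\end{proposition}

\begin{proof}
We construct a complex $C$ and compare its cohomology with both sides.

\emph{Step 1: the complex $C$.}
Grade $U(\nh)$ and $L(\La)^\vee$ by the positive part of the affine root lattice, with the lowest weight vector in degree $0$. Let $P_\bullet$ be a minimal graded free resolution of $L(\La)^\vee$ over $U(\nh)$. By~\cite{GL}, $P_p$ has one generator $u_w$ for each $w\in\widehat W$ of length $p$, and $u_w$ has degree $\La-w\cdot\La$. Since $\La+\widehat\rho$ is strictly dominant, the simple roots that occur in this degree are exactly those in the support of $w$.

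Let $C^p$ be the space of $\nh$-homomorphisms $P_p\to V$ that send the elements of each degree $\gamma$ to $V(\mu)_{\beta+\gamma}$. Here $\gamma$ is read modulo $\delta$. Thus
\[
C^p=\bigoplus_{\ell(w)=p}V(\mu)_{\beta+\La-w\cdot\La},
\]
and $H^q(C)$ is the component of weight $\nu$ in $\Ext^q_{\nh}(L(\La)^\vee,V)$.

\emph{Step 2: comparison with the right-hand side.}
Put $X=L(\La)^\vee\otimes V(\mu)_1^*$. Then $H^q(C)$ is dual to the component of weight $-\nu$ in $H_q(\nh;X)$. The Hochschild--Serre spectral sequence for the ideal $t\g[t]\subset\nh$ has second page $H_p(\n;H_q(t\g[t];X))$. Each $H_q(t\g[t];X)$ is a sum of finite-dimensional $\g$-modules.

By Kostant's theorem~\cite{Ko}, the weights of $H_p(\n;V(\kappa)^*)$ are the $-w\cdot\kappa$ with $w$ of length $p$. Since $\nu$ is dominant, only $p=0$ and $\kappa=\nu$ contribute to the weight $-\nu$. Hence
\[
H^q(C)^*\cong\big(H_q(t\g[t];X)\otimes V(\nu)\big)_\g\cong H_q\big(\g[t],\g;X\otimes V(\nu)_0\big).
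\]

\emph{Step 3: restriction to proper subdiagrams.}
Let $J\subsetneq I$. The part of $P_\bullet$ in degrees supported on $J$ is $\bigoplus_{w\in W_J}U(\n_J)u_w$. It is a free resolution of the corresponding part of $L(\La)^\vee$, which is the dual of the irreducible $\g_J$-module $L_J(\La)$.

Restricting homomorphisms to it gives a quotient complex $C_J$ of $C$, made of the summands with $w\in W_J$. This complex computes the component of weight $\La+\beta$ in $H^*(\n_J;L_J(\La)\otimes V)$. That weight is dominant, so by Kostant's theorem for $\g_J$,
\begin{equation}\label{eq:CJ}
H^0(C_J)=F_J(\La),\qquad H^q(C_J)=0\quad(q>0).
\end{equation}
For $J'\subseteq J$, the projection $C_J\to C_{J'}$ induces the inclusion $F_J(\La)\subseteq F_{J'}(\La)$.

\emph{Step 4: comparison with the left-hand side.}
Put $C_I=C$. Form the double complex $\bigoplus_{S\subseteq I}C_{I\setminus S}$, with the alternating sum of the projections as second differential. Let $E$ be its total complex, in which $C^p_{I\setminus S}$ has degree $p+|S|$.

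Take cohomology for the second differential first. If $w$ has support $T$, its summand occurs once for each $S\subseteq I\setminus T$. These copies form an exact complex unless $T=I$. An element with support $I$ has length at least $n+1$. Therefore
\begin{equation}\label{eq:E}
H^m(E)=0\qquad\text{for }m\le n.
\end{equation}
The terms with $S\neq\emptyset$ form a subcomplex $E^+$ with quotient $C$. By~\eqref{eq:CJ}, $E^+$ has the same cohomology as the complex $K^1(\La)\to\dots\to K^{n+1}(\La)$. So $H^m(E^+)=H^m_\m(M_\beta)_\La$ for $m\ge2$. For $1\le q\le n-1$, the long exact sequence and~\eqref{eq:E} give
\[
H^q(C)\cong H^{q+1}(E^+)=H^{q+1}_\m(M_\beta)_\La .
\]
With Step 2 this proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first translate lengths into drops. List the numbers $(\mu+\rho,\alpha)$, $\alpha>0$, as $v_1\ge v_2\ge\cdots$. Then $v_1=(\mu,\theta)+h^\vee-1$, and the drops are the numbers $v_1-v_i$.

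\begin{lemma}\label{lem:gap}
Let $\ell\ge0$, $k=\ell+h^\vee$ and $1\le q\le n-1$. Then $\mu$ is regular at level $\ell$ with $\len_\ell(\mu)=q$ if and only if $v_{q+1}<k<v_q$.
\end{lemma}

\begin{proof}
We have $\sum_{\alpha>0}(\alpha,\theta)=2(h^\vee-1)$, and $(\alpha,\theta)\in\{0,1\}$ for positive $\alpha\ne\theta$. So exactly $2(h^\vee-2)$ positive roots satisfy $(\alpha,\theta)=1$. They fall into pairs $\{\alpha,\theta-\alpha\}$, and each pair contains a root whose value is at least $v_1/2$. Together with $\theta$ this gives $h^\vee-1\ge n$ such roots. Hence $v_n\ge v_1/2$.

Either condition in the lemma implies $v_n<k$, and therefore $v_1<2k$. When $v_1<2k$, regularity means that no $v_i$ equals $k$, and the length is the number of $v_i$ greater than $k$.
\end{proof}

\begin{theorem}\label{thm:pd}
If $D(\mu)\ge(\mu,\theta)$ or $j(\mu)\ge n$, then every $M_\beta$ is free. Otherwise the largest projective dimension of the modules $M_\beta$ is $n-j(\mu)$.
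\end{theorem}

\begin{proof}
Let $\mathcal Q$ be the set of $q\in\{1,\dots,n-1\}$ such that $\mu$ is regular of length $q$ at some level $\ell\ge0$. We claim that for $p\le n$,
\begin{equation}\label{eq:Q}
H^p_\m(M_\beta)\ne0\text{ for some }\beta\iff p-1\in\mathcal Q .
\end{equation}
The forward implication follows from~\eqref{eq:H01}, Lemma~\ref{lem:nondom}, Proposition~\ref{prop:compare} and Theorem~\ref{thm:teleman}. For the converse, let $\mu$ be regular of length $p-1$ at level $\ell$. Take $\La$ of level $\ell$ with $\la=0$, and take $\beta=\nu=\mu^{(\ell)}$. Then $N_{0\,\nu}^\nu(\ell)=1$, so $H^p_\m(M_\beta)_\La\neq0$.

The depth of a nonzero $M_\beta$ is the least $p$ with $H^p_\m(M_\beta)\ne0$. By the Auslander--Buchsbaum formula, its projective dimension is $n+1$ minus its depth~\cite{BH}. So~\eqref{eq:Q} shows that all $M_\beta$ are free if $\mathcal Q=\emptyset$. Otherwise the largest projective dimension is $n-\min\mathcal Q$.

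It remains to compute $\min\mathcal Q$ from Lemma~\ref{lem:gap}. The largest integer below $v_1$ that is not one of the $v_i$ is $k_0=v_1-D(\mu)$. Exactly $j(\mu)$ of the $v_i$ exceed $k_0$, and at least as many exceed any smaller $k$. Also $k_0\ge h^\vee$ if and only if $D(\mu)<(\mu,\theta)$. So $\mathcal Q$ is nonempty if and only if $D(\mu)<(\mu,\theta)$ and $j(\mu)\le n-1$. In that case $\min\mathcal Q=j(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Theorem~\ref{thm:pd} and Lemma~\ref{lem:free}.

Let $\mathcal B$ be an affine good basis, with statistics $\ve_i$ as in the proof of Lemma~\ref{lem:free}. By~\eqref{eq:FF}, formula~\eqref{eq:rule} holds with $\mathcal B$ in place of $B(\mu)$.

Now fix $\beta$ and a dominant $\la$. In both $\mathcal B$ and $B(\mu)$, count the elements of weight $\beta$ with $\ve_i\le\la_i$ for $1\le i\le n$. If $\la+\beta$ is not dominant, both counts are zero. Otherwise both equal the multiplicity of $V(\la+\beta)$ in $V(\la)\otimes V(\mu)$, by~\cite{PRV} and~\cite{Ka}. Hence some bijection $\mathcal B\to B(\mu)$ preserves $\wt,\ve_1,\dots,\ve_n$. Transport $\ve_0$ along it.
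\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_4$. For $\mu=\om_1+\om_2$ the $v_i$ are $5,4,3,2,2,1$. So $D(\mu)=5$, and an affine good basis exists.

For $\mu=2\om_1+\om_2$ the $v_i$ are $6,5,3,3,2,1$. So $D(\mu)=2<(\mu,\theta)$ and $j(\mu)=2$, and there is no affine good basis. The obstruction lies in the three-dimensional zero weight space, where the spaces $F_i(0)$ are four lines in general position.
\end{example}

\section{Explicit classification}\label{sec:lists}

Write $\mu=\sum_i m_i\om_i$. If $\theta-\alpha=\sum_ic_i\alpha_i$, the drop of $\alpha$ is
\begin{equation}\label{eq:drop}
\sum_ic_i(m_i+1)\frac{(\alpha_i,\alpha_i)}2 .
\end{equation}
We call $\mu$ \emph{good} if it satisfies the condition of Theorem~\ref{thm:main}, and \emph{bad} otherwise.

\subsection{The top layer}

\begin{lemma}\label{lem:layer}
For $\mu\neq0$ we have $j(\mu)\ge d(\mu)$. In particular $\mu$ is good if $d(\mu)\ge n$.
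\end{lemma}

\begin{proof}
Let $J=\{i\ne0\mid m_i=0\}$. The root spaces with $(\mu,\alpha)=(\mu,\theta)$ span a $\g_J$-module. It is irreducible, because a vector in it that is killed by $\n_J$ is killed by $\n$. Its lowest weight is $w_J\theta$, where $w_J$ is the longest element of $W_J$. So $w_J\theta$ has the largest drop among these roots.

Pass from $\theta$ to $w_J\theta$ by simple reflections $s_i$ with $i\in J$. At a long root $\gamma$ on this path, $s_i$ changes the drop by $(\gamma,\alpha_i)\in\{0,\pm1\}$. So every integer between $0$ and the drop of $w_J\theta$ is a drop, and $D(\mu)$ exceeds all of them.
\end{proof}

For the classical types, let $a$ and $b$ be the smallest and largest $i$ with $m_i\ne0$. Reading off the roots in the standard coordinates, the condition $d(\mu)\ge n$ becomes
\[
\begin{array}{l|l}
A_n& a(n+1-b)\ge n\\[1pt]
B_n\ (n\ge3)& a=b=1,\ \text{ or }\binom a2\ge n\\[1pt]
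C_n& \binom{a+1}2\ge n\\[1pt]
D_n\ (n\ge 4)& a=b\in\{1,n-1,n\},\ \text{ or }\binom a2\ge n .
\end{array}
\]

\subsection{Types $B_n$ and $D_n$}

\begin{proof}[Proof of Theorem~\ref{thm:lists}(1)]
Here $\theta=\epsilon_1+\epsilon_2$ and $(\mu,\theta)=2s$. The $\binom r2$ roots $\epsilon_i+\epsilon_{i'}$ with $i<i'\le r$ have drops $i+i'-3$. These fill the interval from $0$ to $2r-4$. Among the other positive roots, $\epsilon_1+\epsilon_{r+1}$ has the least drop, namely $s+r-1$.

If $s\le r-2$, then $D(\mu)\ge2r-3>2s$, so $\mu$ is good. If $s\ge r-1$, then $D(\mu)=2r-3<2s$ and $j(\mu)=\binom r2$. So $\mu$ is good exactly when $\binom r2\ge n$.
\end{proof}

\subsection{Exceptional types}

\begin{proof}[Proof of Theorem~\ref{thm:lists}(2)]
Consider the chain of long nodes that leaves node $0$ in the affine diagram. It ends at the branch node or at the multiple edge. With node $0$ omitted, the chain is
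\[
G_2:(2),\quad F_4:(1,2),\quad E_6:(2,4),\quad E_7:(1,3,4),\quad E_8:(8,7,6,5,4).
\]
Let $p\le n-1$ be its length. Its comarks are $2,3,\dots,p+1$. The $p+1$ highest roots are obtained from $\theta$ by subtracting the simple roots of the chain in order, and all other positive roots lie below them.

Suppose the first nonzero label of $\mu$ on the chain is in position $i$. Then~\eqref{eq:drop} gives $D(\mu)=j(\mu)=i$, while $(\mu,\theta)\ge i+1$. So $\mu$ is bad. From now on assume that $\mu$ vanishes on the chain. The $p+1$ highest roots then have drops $0,1,\dots,p$.

For $G_2$ this already gives $j(\mu)\ge2$, so $\mu$ is good.

For $F_4$ the next root has drop $2+(m_3+1)/2$, and all remaining roots have larger drop. If $m_3\le1$, then $j(\mu)\ge4$ and $\mu$ is good. If $m_3\ge2$, then $D(\mu)=j(\mu)=3$ and $(\mu,\theta)\ge4$, so $\mu$ is bad.

For type $E$, let $x_1,x_2,\dots$ and $y_1,y_2,\dots$ be the labels of $\mu$ on the two other arms, read outward from the branch node. The arms and their comarks are
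\[
\begin{array}{c|cc|cc}
&\text{nodes}&\text{comarks}&\text{nodes}&\text{comarks}\\\hline
E_6&(3,1)&(2,1)&(5,6)&(2,1)\\
E_7&(2)&(2)&(5,6,7)&(3,2,1)\\
E_8&(2)&(3)&(3,1)&(4,2)
\end{array}
\]
For a remaining positive root $\alpha$, call its drop minus $p$ its \emph{excess}. The affine root $\delta-\alpha$ has connected support containing node $0$. If this support meets only one of the two arms, it is a path. The excesses of these roots are
\[
x_1+1,\ x_1+x_2+2,\ \dots\qquad\text{and}\qquad y_1+1,\ y_1+y_2+2,\ \dots .
\]
If the support meets both arms, the excess is at least $x_1+y_1+2$, and this value occurs.

Let $D'=D(\mu)-p$, and let $u$ be the number of remaining roots of excess less than $D'$. Then $j(\mu)=p+1+u$. So $\mu$ is bad if and only if $p+D'<(\mu,\theta)$ and $u\le2$ (for $E_6,E_7$) or $u\le1$ (for $E_8$). Up to exchanging the names of the arms, this happens in the following cases.
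\begin{itemize}
\item[(i)] $x_1,y_1\ge1$. Then $D'=1$ and $u=0$.
\item[(ii)] $y_1=0$ and $x_1\ge2$, and $y_2$ is positive or does not exist. Then $D'=2$ and $u=1$.
\item[(iii)] The type is $E_6$ or $E_7$, $y_1=y_2=0$ and $x_1\ge3$, and $y_3$ is positive or does not exist. Then $D'=3$ and $u=2$.
\end{itemize}
In each case the comarks above give $(\mu,\theta)\ge p+D'+1$, so $\mu$ is indeed bad.

In all other cases we may assume $y_1=0$, and $\mu$ is good for the following reasons.
\begin{itemize}
\item If $x_1=0$, the excesses include $1,1,2$. If $x_1=1$, they include $1,2,3$. In both cases $u\ge3$.
\item If $x_1\ge2$ and $y_2=0$, the excesses include $1,2$, which suffices for $E_8$. For $E_6$ and $E_7$ we are outside case (iii), so $x_1=2$ or $y_3=0$. Then $3$ is an excess as well.
\end{itemize}
The weights not covered by (i)--(iii) are those in the table.
\end{proof}

\section{Statistics on crystals}\label{sec:crystal}

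Call $\ve_0\colon B(\mu)\to\Z$ a \emph{depth statistic} if~\eqref{eq:rule} holds for all $\ell\ge(\mu,\theta)$ and all $\la,\nu\in P_\ell$. In this section no basis is assumed. We write $c_{\la\mu}^\nu$ for the tensor product multiplicities.

\begin{proposition}\label{prop:regular}
If $n\ge2$ and $\mu-\theta$ is dominant, then $B(\mu)$ has no depth statistic.
\end{proposition}

\begin{proof}
Let $L=(\mu,\theta)$, so $L\ge2$. Take a dominant $\la$ with $(\la,\theta)\ge2$, and put
\[
\nu=\la+\mu-\theta,\qquad\ell=(\la,\theta)+L-2 .
\]
Then $\la,\mu,\nu\in P_\ell$, and $s_0\cdot\nu=\la+\mu$ at level $\ell$.

The Kac--Walton formula~\cite{Kac,W1} expresses $N_{\la\mu}^\nu(\ell)$ as the alternating sum of the $c_{\la\mu}^{w\cdot\nu}$ over those $w\in\widehat W$ with $w\cdot\nu$ dominant. A shortest gallery from the fundamental alcove to another dominant alcove begins by crossing the affine wall. Each further crossing adds a positive multiple of a positive root. So $w\cdot\nu>\la+\mu$ unless $w\in\{1,s_0\}$, and therefore
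\[
N_{\la\mu}^\nu(\ell)=c_{\la\mu}^\nu-1 .
\]
Suppose $\ve_0$ is a depth statistic. Then among the $b$ of weight $\mu-\theta$ with $\ve_i(b)\le\la_i$ for $1\le i\le n$, exactly one has $\ve_0(b)>L-2$.

Taking $\la$ large shows that $B(\mu)$ has a unique element $b_0$ of weight $\mu-\theta$ with $\ve_0(b_0)>L-2$. Taking $\la=2\om_1$ and then $\la=2\om_2$ shows that $\ve_i(b_0)=0$ for $1\le i\le n$. This is impossible, since $b_0$ is not the highest weight element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
Since $d(N\mu)=d(\mu)$, Lemma~\ref{lem:layer} and Theorem~\ref{thm:main} give $(1)\Rightarrow(2)\Rightarrow(3)$. We prove $(3)\Rightarrow(1)$ by estimating quantum dimensions.

\emph{Step 1: an identity.}
Let $\ve_0$ be a depth statistic on $B(N\mu)$. Replacing $\ve_0(b)$ by $\max\{\ve_0(b),0,(\wt(b),\theta)\}$ changes none of the counts in~\eqref{eq:rule}. So we may assume that $\ve(b)=(\ve_i(b))_{i\in I}$ and $\vp(b)=\ve(b)+\wt(b)$ are dominant affine weights. Let $\lev(b)$ be their common level.

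For $\La$ dominant of level $\ell$, with finite part $\la$ and $k=\ell+h^\vee$, put
\[
S_\la=S_\La=\prod_{\alpha>0}\sin\frac{\pi(\la+\rho,\alpha)}k\ \in(0,1].
\]
We use two standard facts~\cite[Chapter 13]{Kac}. First, $\sum_{\la\in P_\ell}S_\la^2=Ak^n$, where $A>0$ depends only on $\g$. Second, $\sum_\nu N_{\la,N\mu}^\nu(\ell)S_\nu=(S_{N\mu}/S_0)S_\la$. Multiply the second identity by $S_\la$, sum over $\la$, and insert~\eqref{eq:rule}. For $\ell\ge(N\mu,\theta)$ this gives
\begin{equation}\label{eq:qdim}
\frac{S_{N\mu}}{S_0}=\sum_{b\in B(N\mu)}\psi_\ell(b),\qquad
\psi_\ell(b)=\frac1{Ak^n}\sum_\Gamma S_{\ve(b)+\Gamma}\,S_{\vp(b)+\Gamma},
\end{equation}
where $\Gamma$ runs over the dominant weights of level $\ell-\lev(b)$.

\emph{Step 2: bounds on $\psi_\ell$.}
There are at most $(m+1)^n$ dominant weights of level $m$. So $\psi_\ell(b)=0$ if $\lev(b)>\ell$, and otherwise
\begin{equation}\label{eq:upper}
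\psi_\ell(b)\le\frac{(\ell-\lev(b)+1)^n}{Ak^n}\le\frac1A .
\end{equation}
Conversely, fix $\tau\in(0,1)$ and suppose $\ell-\lev(b)\ge\tau k$. Put $\tau'=\tau/(4h^\vee)$. Choose the labels $\Gamma_1,\dots,\Gamma_n$ freely in $[\tau'k,2\tau'k]$. The remaining label $\Gamma_0$ is then at least $\tau'k$. For such $\Gamma$, the argument of every sine in $S_{\ve(b)+\Gamma}$ and $S_{\vp(b)+\Gamma}$ lies between $\pi\tau'/3$ and $\pi(1-\tau')$. Hence there is $c(\tau)>0$ such that, for all large $k$,
\begin{equation}\label{eq:lower}
\ell-\lev(b)\ge\tau k\ \Longrightarrow\ \psi_\ell(b)\ge c(\tau).
\end{equation}

\emph{Step 3: the limit.}
Put $L=(\mu,\theta)$ and $\sigma(x)=\sin(\pi x)/(\pi x)$, with $\sigma(0)=1$. For $\eta\ge0$ take $\ell=\lfloor(1+\eta)NL\rfloor$. By Weyl's dimension formula,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac{S_{N\mu}/S_0}{\dim V(N\mu)}=\Delta(\eta):=\prod_{\alpha>0}\sigma\Big(\frac{(\mu,\alpha)}{(1+\eta)L}\Big).
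\end{equation}
The function $\Delta$ is positive for $\eta>0$ and vanishes at $\eta=0$ to order exactly $d(\mu)\ge1$.

Fix $\eta\in(0,1)$, and let $N$ run through the infinite set in (3). Let $Y_N$ be the set of $b\in B(N\mu)$ with $\lev(b)\le(1-\eta)NL$. Apply~\eqref{eq:qdim} at level $NL$, and use~\eqref{eq:lower} with $\tau=\eta/2$. Since $\Delta(0)=0$, we get $|Y_N|/\dim V(N\mu)\to0$.

Now apply~\eqref{eq:qdim} at level $\lfloor(1+\eta)NL\rfloor$. By~\eqref{eq:upper}, the elements of $Y_N$ contribute nothing to the limit~\eqref{eq:limit}, and every other element satisfies $\psi_\ell(b)\le(2\eta NL+1)^n/(Ak^n)$. Therefore
\[
\Delta(\eta)\le\frac{(2\eta)^n}{A}\qquad\text{for all }\eta\in(0,1).
\]
Letting $\eta\to0$ gives $d(\mu)\ge n$.
\end{proof}

\end{document}
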